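# Sharp comparison of Poincaré, Beckner, Sobolev and Onofri constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_p$ be the best constant in $(\|f\|_p^2-\|f\|_2^2)/(p-2)\le C_p\,\mathcal E(f)$, where $\mathcal E$ is a conservative Dirichlet form. Lei, Li, Wu and Wu recently proved that $C_p$ is nondecreasing for $1\le p\le2$. We prove monotonicity for all exponents outside $(0,1)$, ordered by decreasing $1/p$, and show that this range is maximal. In particular, a tight Sobolev or Onofri inequality implies the logarithmic Sobolev inequality and all subcritical inequalities with no loss in the constant. More precisely, we find the optimal upper bound for $C_p$ in terms of $C_1$ and any later constant $C_q$. Every two-point space attains it.

## 1. Introduction

Fix a probability space with expectation $E$. For a bounded function $f$ with positive essential infimum, put $\|f\|_p=(Ef^p)^{1/p}$, $\|f\|_0=\exp E\log f$, and
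$$
\Psi_p(f)=\frac{\|f\|_p^2-\|f\|_2^2}{p-2}\quad(p\in\mathbb R\setminus\{2\}),\qquad
\Psi_2(f)=\tfrac12\operatorname{Ent}(f^2),\qquad
\Psi_\infty(f)=2\log Ee^{f-Ef}.
$$
For $1\le p<\infty$ we also use these formulas for bounded $f\ge0$.

An *energy* is a map $\mathcal E:\mathcal D\to[0,\infty)$, with $\mathcal D\subset L^\infty$, such that for $f\in\mathcal D$ and $a,b\in\mathbb R$ the functions $af+b$ and $f\wedge b$ lie in $\mathcal D$, and
$$
\mathcal E(af+b)=a^2\mathcal E(f),\qquad \mathcal E(f\wedge b)\le\mathcal E(f).
$$
Every conservative symmetric Dirichlet form, restricted to bounded functions, is an energy. Let $C_p$ be the least constant such that
$$
\Psi_p(f)\le C_p\,\mathcal E(f)\qquad\text{for all }f\in\mathcal D\text{ with }\operatorname{ess\,inf}f>0,\tag{1}
$$
with $C_p=\infty$ if there is none. For a Dirichlet form and $1\le p<\infty$, (1) extends to the whole domain by applying it to $(|f|\wedge n)+1/n$.

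Inequality (1) is the Poincaré inequality for $p=1$, Beckner's inequality [2] for $1<p<2$, and the logarithmic Sobolev inequality for $p=2$. It is the tight Sobolev inequality for $2<p<\infty$ and an Onofri inequality [14] for $p=\infty$. Negative exponents occur in dimension one; see [7] for $p=-2$ on the circle.

### Known results

1. Classically, $C_1\le C_p$ and $pC_p$ is nondecreasing on $(0,\infty)$. See Latała–Oleszkiewicz [11] for $1\le p\le 2$, and Cheng–Wu [5, Theorem 1.2], who credit Bakry and Ledoux. Thus a Sobolev inequality with $q>2$ gives $C_p\le(q/p)C_q$ for $p<q$, and in particular $C_2\le(q/2)C_q$.

2. Lei, Li, Wu and Wu [12] proved that $C_p\le C_q$ for $1\le p\le q\le2$, answering a question in F.-Y. Wang's monograph. They proved the same for weak Beckner inequalities.

3. For diffusions and $1<p<2$, Arnold, Bartier and Dolbeault [1] used hypercontractivity to prove, in our notation,
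$$
C_p\le\frac{1-(p-1)^{C_2/C_1}}{2-p}\,C_1.\tag{2}
$$

### New results

Let $\mathcal P=[1,\infty]\cup(-\infty,0]$. Throughout, $s=1/p$, with $1/\infty=0$ and $1/0=-\infty$. Give $\mathcal P$ the topology of $s\in[-\infty,1]$, and write $p\prec q$ if $1/p>1/q$. For example,
$$1\prec2\prec4\prec\infty\prec-2\prec0.$$
Let $S(x)=\sinh x/x$, with $S(0)=1$. For $u\ge0$ define
$$
K_p(u)=\cosh\frac u2\;\frac{S\big((\frac12-s)u\big)}{S(su)}\quad(p\ne0),\qquad K_0(u)=\frac{1+e^u}2 .
$$
This is continuous in $p\in\mathcal P$, and $K_p(0)=1$. Some special cases are
$$
K_1=1,\qquad K_2=\frac u2\coth\frac u2,\qquad K_4=\cosh\frac u2,\qquad K_\infty=\frac{\sinh u}u .
$$

**Theorem 1.** *Let $\mathcal E$ be an energy, let $p\prec q$ in $\mathcal P$, and let $A,u\in[0,\infty)$. Then*
$$
C_1\le A\ \text{ and }\ C_q\le A\,K_q(u)\quad\Longrightarrow\quad C_p\le A\,K_p(u).
$$
*This is sharp for all $p,q,u$. On the two-point space with masses in the ratio $1:e^u$ and $\mathcal E=\operatorname{Var}$, one has $C_p=K_p(u)$ for every $p\in\mathcal P$.*

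**Corollary 2.** *Let $p\prec q$ in $\mathcal P$.*

*(a) $C_p\le C_q$.*

*(b) If $C_1<C_q<\infty$, then $C_p<C_q$.*

*(c) Let $\beta\ge0$. If $\Psi_q(f)\le\beta(r)\mathcal E(f)+r\operatorname{Osc}(f)^2$ for all $r>0$ and all $f$ as in (1), then the same holds for $\Psi_p$, with the same $\beta$.*

*(d) No exponent $r\in(0,1)$ can be added to the order in (a): neither $C_r\le C_2$ nor $C_2\le C_r$ holds in general.*

The two main theorems of [12] are the cases $1\le p<q\le2$ of (a) and (c). Beyond that range, (a) removes the factor $q/p$ from the classical bound. Within that range, Theorem 1 is strictly stronger whenever $C_1<C_q<\infty$. It also strictly improves (2) whenever $C_1<C_2<\infty$; see the end of Section 5.

**Explicit cases.** If $0<C_1<C_4<\infty$ and $k=C_4/C_1$, Theorem 1 gives the sharp bounds
$$
C_2\le\frac{\operatorname{arccosh}k}{\sqrt{k^2-1}}\;C_4,\qquad\qquad \frac3{C_{4/3}}\ge\frac2{C_1}+\frac1{C_4}.
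$$

**Yamabe metrics.** Let $g$ minimize the Yamabe functional in its conformal class on a closed manifold of dimension $n\ge3$, with scalar curvature $\mathrm{Scal}>0$. Use the normalized volume and $\mathcal E(f)=E|\nabla f|^2$. Minimality says exactly that $C_{2n/(n-2)}\le(n-1)/\mathrm{Scal}$. By (a), the same bound holds for all $1\le p\le 2n/(n-2)$. In particular, with no assumption on the Ricci curvature,
$$
\operatorname{Ent}(f^2)\le\frac{2(n-1)}{\mathrm{Scal}}\,E|\nabla f|^2 .
$$
This is sharp on the round sphere. There, the subcritical inequalities of [3, 4] are therefore formal consequences of the critical inequality, or of Onofri's inequality when $n=2$.

### The pointwise theorem

Theorem 1 follows from a statement about a single bounded nonconstant function $f$. Define
$$
M_p(f)=\begin{cases}
\sup\{\Psi_p(c+f):c>-\operatorname{ess\,inf}f\},&1\le p<\infty,\\
\sup\{\lambda^{-2}\Psi_\infty(\lambda f):\lambda>0\},&p=\infty,\\
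\sup\{\Psi_p(c-f):c>\operatorname{ess\,sup}f\},&p\le0 .
\end{cases}
$$
By Taylor expansion, the quantities in braces tend to $\operatorname{Var}f$ as $c\to\infty$ or $\lambda\to0$. Hence $M_p(f)\ge\operatorname{Var}f$, and $C_p\ge C_1$.

**Theorem 3.** *For $p\in(1,\infty]$ there is a unique $U_p\in[0,\infty)$ with*
$$M_p(f)=K_p(U_p)\operatorname{Var}f,$$
*and $U_p$ is nondecreasing in $p$. If $f$ equals its essential supremum with positive probability, the same holds on all of $\mathcal P\setminus\{1\}$ for the order $\prec$.*

**Credit for the methods.** The translation envelope, and the idea of differentiating in $p$ at an optimal translation, come from [12]. The two-point constants are known for $p=2$ [6], for $1<p<\infty$ [11, 13], and for $p=\infty$ [10]; we rederive them. Lemma 5 is a classical fact about Chebyshev systems [9]. Pointwise inequalities of a related kind are used in [8, 12]. The new ingredient is the sharp differential inequality of Proposition 8, with the deformation argument of Lemma 7. The proofs do not rely on any of the cited results.

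## 2. Two elementary lemmas

Call $p$ *regular* if $p\in(1,2)\cup(2,\infty)\cup(-\infty,0)$. For regular $p$ and $u>0$,
$$
R_p(u):=\frac{\sinh((1-s)u)}{\sinh(su)}=1+(p-2)K_p(u).\tag{3}
$$

**Lemma 4.** *If $p\prec q$, then $\partial_u\log(K_q/K_p)>0$ for $u>0$. In particular, $\partial_uK_q>0$ for $q\ne1$ and $u>0$. As $u\to\infty$, $K_q(u)$ tends to $1/(2-q)$ if $1<q<2$, and to $\infty$ if $q\succeq2$.*

*Proof.* The function $\phi(x)=x\coth x$ is even and strictly convex, since $\phi''=2(\phi-1)/\sinh^2x$. We have
$$
u\,\partial_u\log K_p(u)=\tfrac u2\tanh\tfrac u2+\phi(\tfrac u2-su)-\phi(-su).
$$
This strictly increases as $s$ decreases, and its limit as $s\to-\infty$ is $u\,\partial_u\log K_0$. The limits in $u$ follow from (3) for $1<q<2$, and from $K_q\ge K_2$ for $q\succeq2$. ∎

**Lemma 5.** *Let $r_0\le\dots\le r_4$ be real numbers with at most one equality. Put $e_j(x)=x^{r_j}$, except that $e_j(x)=x^{r_j}\log x$ if $r_j=r_{j-1}$. For $0<a<b$ there is a function $F=\sum_jk_je_j\ge0$ on $(0,\infty)$ with double zeros at $a$ and $b$. Its coefficients satisfy $(-1)^jk_j>0$, except possibly at an index with $r_j=r_{j+1}$.*

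*Proof.* Put $t=\log x$ and $D=d/dt$, and count zeros with multiplicity. By Rolle's theorem, applying $D-r=e^{rt}De^{-rt}$ loses at most one real zero. By induction, a nonzero function annihilated by a product of $n$ such factors has at most $n-1$ zeros.

Choose $F\neq0$ satisfying the four linear conditions at $a$ and $b$. Then $\varphi_0(t)=F(e^t)$ has two double zeros and no others, so we may take $\varphi_0\ge0$.

Fix a nonexceptional index $j$. Apply the four factors $D-r_i$, $i\ne j$, one at a time, obtaining $\varphi_1,\dots,\varphi_4$. We claim that $\varphi_n$ has exactly $4-n$ zeros and is positive for large $t$.

Suppose this holds for $\varphi_{n-1}$, and let $t_*$ be its last zero. By the mean value theorem, $\varphi_n$ is positive somewhere in $(t_*,\infty)$. By Rolle's theorem it has at least $4-n$ zeros in $(-\infty,t_*]$. It is annihilated by $5-n$ factors, so it has no other zeros. This proves the claim.

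Thus $0<\varphi_4=k_je^{r_jt}\prod_{i:\,r_i\ne r_j}(r_j-r_i)$, and the product has sign $(-1)^j$. ∎

If $r_0=0<r_1$, the inequality $F\ge0$ extends to $x=0$ by continuity.

We use one case twice. Let $p>1$, $p\ne2$, and take the exponents $0,1,2,p,p$ in increasing order. Labelling the coefficients by their exponents, we get
$$
F(x)=k_0+k_1x+k_2x^2+k_px^p+k_*x^p\log x\ge0,\qquad k_1<0,\quad(p-2)k_*>0.\tag{4}
$$

## 3. Two-valued variables

In Sections 3 and 4, $p$ is a fixed regular exponent. Write
$$
\dot\Psi_p(X)=\partial_r\Psi_r(X)\big|_{r=p},\qquad
T_p(X)=\tfrac d{dt}\Psi_p(X+t)\big|_{t=0+},\qquad
H(X)=\frac{\operatorname{Ent}(X^p)}{EX^p}.
$$
Differentiation gives $\partial_r\log\|X\|_r\big|_{r=p}=s^2H(X)$, and
$$
\dot\Psi_p(X)=\frac{2s^2\|X\|_p^2H(X)-\Psi_p(X)}{p-2},\qquad
T_p(X)=\frac{2\big(\|X\|_p^{2-p}EX^{p-1}-EX\big)}{p-2}.\tag{5}
$$

**Lemma 6.** *Let $X$ take the values $0<a<b$, the latter with probability $\alpha\in(0,1)$. Then $T_p(X)$ has the sign of*
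$$p\Big(2\log\frac\alpha{1-\alpha}+p\log\frac ba\Big).$$

*Proof.* Normalize $EX^p=1$. Put $x=\log\frac{\alpha}{1-\alpha}$ and $y=x+p\log(b/a)$. The displayed expression has the sign of $y^2-x^2$.

Let $\delta(\theta)=\log EX^{p(1-\theta)}-\log EX^{p\theta}$. Then $\delta(0)=\delta(\frac12)=0$ and $\delta(1-\theta)=-\delta(\theta)$. With $\rho(t)=1/(4\cosh^2(t/2))$ and $h=(\frac12-\theta)(y-x)$,
$$
\delta''(\theta)=(y-x)^2\Big[\rho\big(\tfrac{x+y}2+h\big)-\rho\big(\tfrac{x+y}2-h\big)\Big].
$$
Since $\rho$ strictly decreases in $|t|$, $\delta''$ has the sign of $x^2-y^2$ on $(-\infty,\frac12)$. Hence $\delta$ has the sign of $y^2-x^2$ on $(0,\frac12)$, and the opposite sign on $(-\infty,0)$ and on $(\frac12,1)$. By (5), $T_p(X)$ has the sign of $\delta(s)/(p-2)$. ∎

For $u>0$, let $X_u$ equal $e^{su}$ with probability $1/(1+e^u)$, and $e^{-su}$ otherwise. Then $EX_u^p=1$, and direct computation gives
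$$
\begin{gathered}
m_u:=EX_u=EX_u^{p-1}=\frac{\cosh((\frac12-s)u)}{\cosh(u/2)},\qquad
V_u:=\operatorname{Var}X_u=\frac{\sinh^2(su)}{\cosh^2(u/2)},\\
H_u:=H(X_u)=u\tanh\frac u2,\qquad 1-m_u^2=R_p(u)V_u,\qquad \Psi_p(X_u)=K_p(u)V_u .
\end{gathered}\tag{6}
$$

For $v\in\mathbb R$, let $Z_v$ equal $e^{v/2}$ with probability $1/(1+e^v)$, and $-e^{-v/2}$ otherwise. Its first three moments are $0$, $1$ and $2\sinh(v/2)$.

Apply Lemma 6 to $c+Z_v$ if $p>1$, and to $c-Z_v$ if $p<0$. In both cases $T_p$ has the sign of $|p|\log(b/a)-2v$. As $c$ increases, $\log(b/a)$ decreases from $\infty$ to $0$. So if $v\le0$, $\Psi_p$ increases in $c$ to its limit $1$. If $v>0$, it first increases and then decreases, and at the maximum the variable is a multiple of $X_v$. Therefore
$$
M_p(Z_v)=K_p(\max(v,0)).\tag{7}
$$
Keeping the variable $X_u$ fixed, (7) gives $\Psi_r(X_u)\le K_r(u)V_u$ for $r$ near $p$, with equality at $r=p$. Hence
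$$
\dot\Psi_p(X_u)=V_u\,\partial_pK_p(u).\tag{8}
$$

**Lemma 7.** *Let $p>1$, $p\ne2$. Let $Y_t$ be positive, nonconstant, two-valued variables whose values and probabilities are smooth in $t$. Suppose that at $t=0$*
$$
\tfrac d{dt}EY_t=1,\qquad\tfrac d{dt}\operatorname{Var}Y_t=\tfrac d{dt}\Psi_p(Y_t)=0.\tag{9}
$$
*If $T_p(Y_0)\le0$, then $\frac d{dt}\dot\Psi_p(Y_t)\ge0$ at $t=0$.*

*Proof.* Let $a<b$ be the values of $Y_0$, and take $F$ from (4) with double zeros at $a$ and $b$. For a function $h$ of $r$, put
$$\Lambda[h]=k_1h(1)+k_2h(2)+k_ph(p)+k_*h'(p).$$
Thus $\Lambda[x^r]=F(x)-k_0$ and $\Lambda[rx^r]=xF'(x)$.

For $\alpha\in[0,1]$, let $W_\alpha$ equal $b$ with probability $\alpha$, and $a$ otherwise. Then $Y_0$ has the law of some $W_{\alpha_0}$. Define the real-analytic function
$$J(\alpha)=\Lambda\big[\,r\|W_\alpha\|_r^{r-2}\,\big].$$
Since $F'(a)=F'(b)=0$, we have $J(0)=J(1)=0$.

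*Step 1: reduction to the sign of $J$.* Put $n(r)=\frac d{dt}\|Y_t\|_r^2$, with all $t$-derivatives taken at $0$. By (9),
$$n(1)=n(2)=n(p)=2EY_0,\qquad n'(p)=(p-2)\tfrac d{dt}\dot\Psi_p(Y_t).$$
Since $F$ has double zeros at $a$ and $b$,
$$
0=\tfrac d{dt}EF(Y_t)=\Lambda\big[\tfrac r2\|Y_0\|_r^{r-2}n(r)\big]
=J(\alpha_0)\,EY_0+\tfrac p2\|Y_0\|_p^{p-2}(p-2)k_*\,\tfrac d{dt}\dot\Psi_p(Y_t).\tag{10}
$$
This identity uses only (9). As $(p-2)k_*>0$, it suffices to show that $J(\alpha_0)\le0$.

*Step 2: the critical weight.* Define $\alpha_*$ by $\alpha_*/(1-\alpha_*)=(a/b)^{p/2}$. By Lemma 6, the hypothesis $T_p(Y_0)\le0$ means that $\alpha_0\le\alpha_*$.

Lemma 6 also shows that $T_r(W_{\alpha_*})$ has the sign of $r-p$ for $r$ near $p$. So the family $W_{\alpha_*}+t$ satisfies (9), and
$$\tfrac d{dt}\dot\Psi_p(W_{\alpha_*}+t)=\partial_rT_r(W_{\alpha_*})\big|_{r=p}\ge0.$$
Applying (10) to this family gives $J(\alpha_*)\le0$.

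*Step 3: the derivative of $J$.* We have
$$J'(\alpha)=\Lambda\big[(r-2)(b^r-a^r)\|W_\alpha\|_r^{-2}\big].$$
Since $\Lambda[(r-2)x^r]=2k_0$ at both $x=a$ and $x=b$, it follows that $J'(0)=J'(1)=0$. Expanding $\Lambda$ gives
$$
g:=\|W_\alpha\|_p^2\,J'(\alpha)=\kappa_0+\kappa_1\frac{\|W_\alpha\|_p^2}{(EW_\alpha)^2}-\kappa_2H(W_\alpha).
$$
Here the $\kappa_i$ do not depend on $\alpha$, and
$$\kappa_1=-k_1(b-a)>0,\qquad \kappa_2=2s^2(p-2)k_*(b^p-a^p)>0.$$

The ratio and $H$ are invariant under scaling of $W_\alpha$. To compute them we may therefore assume $a^p=e^{-\tau}$ and $b^p=e^\tau$, with $\tau>0$. Use the variable $z=EW_\alpha^p$, an increasing affine function of $\alpha$. Linear interpolation between the two values gives
$$
EW_\alpha=\frac{\sinh(s\tau)}{\sinh\tau}(z+d),\qquad H(W_\alpha)=\tau\coth\tau-\frac{z_0}z-\log z,
$$
where $d=\sinh((1-s)\tau)/\sinh(s\tau)>0$ and $z_0=1/S(\tau)$. Together with $\|W_\alpha\|_p^2=z^{2s}$, these formulas define $g(z)$ for all $z>0$. For some $\kappa>0$,
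$$
\frac{z^2g'(z)}{\kappa_2}=\kappa\,\frac{z^{2s+1}(z_1-z)}{(z+d)^3}-(z_0-z),\qquad
z_1=\frac{sd}{1-s}=\frac{S((1-s)\tau)}{S(s\tau)}.
$$
We have $z_1>z_0$, because $S((1-s)\tau)>1$ and $S(s\tau)<S(\tau)$. In particular, $g'<0$ near $0$ and $g'>0$ on $[z_0,z_1]$.

*Step 4: $g'$ has at most three zeros on $(0,\infty)$.* Outside $[z_0,z_1]$, the zeros of $g'$ are the solutions of $\kappa N(z)=1$, where
$$
N(z)=\frac{z^{2s+1}(z_1-z)}{(z+d)^3(z_0-z)}>0,\qquad
\frac{zN'}{N}=2s+1-\frac{3z}{z+d}+\frac{(z_1-z_0)z}{(z-z_0)(z-z_1)}.
$$
On $(0,z_0)$ we have $z/(z+d)<z_1/(z_1+d)=s$, so $zN'/N>1-s>0$. Thus there is at most one solution there. On $(z_1,\infty)$ the function $zN'/N$ is strictly decreasing, so there are at most two solutions there.

*Step 5: conclusion.* Suppose that $J(\alpha_0)>0$. Recall that $\alpha_0\le\alpha_*$, $J(\alpha_*)\le0$ and $J(0)=J(1)=0$. Then $J'$ is positive somewhere in $(0,\alpha_0)$ and negative somewhere in $(\alpha_0,\alpha_*)$. It is also positive somewhere in $(\alpha_*,1)$. Otherwise $J$ would vanish on $[\alpha_*,1]$, and hence everywhere by analyticity.

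So $g$ takes the signs $0,+,-,+,0$ in this order on $[e^{-\tau},e^\tau]$. Hence $g'$ takes the signs $+,-,+,-$ in this order. Since $g'<0$ near $z=0$, it has at least four zeros. This contradicts Step 4. ∎

## 4. The sharp differential inequality

**Proposition 8.** *Let $p$ be regular. Let $X\ge0$ be bounded and nonconstant, with $\Psi_p(X)=K_p(u)\operatorname{Var}X$ for some $u>0$. If $p>1$, assume $T_p(X)\le0$. If $p<0$, assume $\operatorname{ess\,inf}X>0$ and $T_p(X)=0$. Then*
$$\dot\Psi_p(X)\ge\partial_pK_p(u)\operatorname{Var}X.$$

*Proof.* Normalize $EX^p=1$. Write $m=EX$, $V=\operatorname{Var}X$, $H=H(X)$ and $R=R_p(u)$. By (3), $1-m^2=RV$. By (5) and (8), the assertion is equivalent to
$$
(p-2)\Big(\frac HV-\frac{H_u}{V_u}\Big)\ge0.\tag{11}
$$

If $p>1$, then $0<m<1$, and $m_w$ decreases from $1$ to $0$ as $w$ runs over $(0,\infty)$. If $p<0$, then $m>1$, and $m_w$ increases from $1$ to $\infty$. In either case there is a unique $w>0$ with $m_w=m$.

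Put $\Delta[\varphi]=E\varphi(X)-E\varphi(X_w)$. By (5) and (6),
$$
\Delta[1]=\Delta[x]=\Delta[x^p]=0,\qquad(p-2)\Delta[x^{p-1}]\le0,\tag{12}
$$
and $\Delta[x^{p-1}]=0$ if $p<0$. Moreover, $\Delta[F]\ge0$ for each function $F$ from Lemma 5 whose zeros are the two values of $X_w$.

We first compare $w$ with $u$ when $p<2$. Apply Lemma 5 with the exponents $(0,p-1,1,p,2)$ if $1<p<2$, and with $(p-1,p,0,1,2)$ if $p<0$. The coefficient of $x^2$ is positive, and in the first case the coefficient of $x^{p-1}$ is negative. So (12) gives $\Delta[x^2]\ge0$, that is, $V\ge V_w$.

Since $R_p(u)V=R_p(w)V_w$, we get $|R_p(u)|\le|R_p(w)|$. By (3) and Lemma 4, $|R_p|$ is strictly decreasing for $1<p<2$ and strictly increasing for $p<0$. Thus $w\le u$ if $1<p<2$, and $w\ge u$ if $p<0$. The next two cases are therefore exhaustive.

**Case A: $w\ge u$, and either $p>2$ or $p<0$.** Apply Lemma 5 with the exponents $(0,1,p-1,p,p)$ if $p>2$, and with $(p-1,p,p,0,1)$ if $p<0$. The coefficient of $x^p\log x$ is positive, and in the first case so is the coefficient of $x^{p-1}$. So (12) gives $\Delta[x^p\log x]\ge0$, that is, $(H-H_w)/p\ge0$.

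Since $1-m^2$ has the sign of $p$,
$$
\frac H{1-m^2}\ge h(w):=\frac{H_w}{1-m_w^2}=\frac{w\sinh w}{2\sinh(sw)\sinh((1-s)w)}.
$$
The function $h$ is increasing. For $p>2$ it equals $\frac w2[\coth(sw)+\coth((1-s)w)]$. For $p<0$ it is $-\frac12$ times the product of the positive decreasing functions $w/\sinh(|s|w)$ and $\sinh w/\sinh((1+|s|)w)$.

Hence $H/(RV)\ge h(u)=H_u/(RV_u)$. Multiplying by $(p-2)R>0$ gives (11).

**Case B: $w\le u$ and $p>1$.** Rescale $X$ to have variance $1$. Since $m\ge m_u$, its mean is now
$$
c_1=\frac{\sqrt R\,m}{\sqrt{1-m^2}}\ \ge\ \frac{\sqrt R\,m_u}{\sqrt{1-m_u^2}}=\frac{m_u}{\sqrt{V_u}}=:c_0 .
$$
Note that $c_0+Z_u$ has the law of $X_u/\sqrt{V_u}$. We deform it, through two-valued variables, into one with the same moments of orders $1$, $2$ and $p$ as $X$.

Let $\psi(c,v)=\Psi_p(c+Z_v)$. This is smooth on $\{c>e^{-v/2}\}$, a set containing all $(c,v)$ with $c\ge c_0$ and $v\ge u$.

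We have $\partial_v\psi>0$. To see this, fix $(c,v)$ and let $Q$ be the cubic that agrees with $x^p$ to first order at both values of $c+Z_v$. Its leading coefficient is $\binom p3\zeta^{p-3}$ for some $\zeta>0$. Holding $Q$ fixed,
$$
\partial_vE(c+Z_v)^p=\partial_vEQ(c+Z_v)=\tbinom p3\zeta^{p-3}\cosh(v/2).
$$
This has the sign of $p-2$, while $E(c+Z_v)^2$ does not depend on $v$.

By (7), $\psi(c,u)\le K_p(u)$, with equality at $c=c_0$. As $v\to\infty$, $E(c+Z_v)^p$ tends to $c^p$ if $p<2$, and to $\infty$ if $p>2$. So $\psi(c,v)$ tends to $1/(2-p)$ or to $\infty$, and this limit exceeds $K_p(u)$ by Lemma 4. By the implicit function theorem, there is a smooth function $v(c)\ge u$ on $[c_0,\infty)$ with
$$\psi(c,v(c))=K_p(u),\qquad v(c_0)=u.$$

Put $Y_c=c+Z_{v(c)}$. We claim that $T_p(Y_c)\le0$. At $c=c_0$ it is zero. Suppose that $T_p(Y_c)>0$ for some $c>c_0$. By Lemma 6, $\psi(\cdot,v(c))$ is then strictly increasing on $[c_0,c]$. This gives the contradiction
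$$K_p(u)=\psi(c,v(c))>\psi(c_0,v(c))\ge\psi(c_0,u)=K_p(u).$$

Lemma 7 now shows that $\dot\Psi_p(Y_c)$ is nondecreasing in $c$. With (8),
$$\dot\Psi_p(Y_{c_1})\ge\dot\Psi_p(Y_{c_0})=\partial_pK_p(u).$$

Finally, $X$ and $Y=Y_{c_1}$ have the same moments of orders $1$, $2$ and $p$. Take $F$ from (4), vanishing at the values of $Y$. Then $EF(X)\ge0=EF(Y)$, so
$$(p-2)\big(EX^p\log X-EY^p\log Y\big)\ge0.$$
By (5), $\dot\Psi_p(X)\ge\dot\Psi_p(Y)\ge\partial_pK_p(u)$. ∎

## 5. Proofs of the main results

**Lemma 9.** *Let $f$ be bounded and nonconstant. Then $M_p(f)$ is finite and continuous on $[1,\infty]$. If $f$ has an atom at its essential supremum, it is finite and continuous on $\mathcal P$.*

*Suppose that $p$ is a regular exponent in the relevant range and $M_p(f)>\operatorname{Var}f$. Then $M_p(f)=\Psi_p(X)$ for some $X=c\pm f\ge0$ with $T_p(X)\le0$. If $p<0$, then also $\operatorname{ess\,inf}X>0$ and $T_p(X)=0$.*

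*Proof.* We may assume $Ef=0$. Put $V=\operatorname{Var}f$, $b_+=\operatorname{ess\,sup}f$, $b_-=-\operatorname{ess\,inf}f$ and $B=\max(b_+,b_-)$.

*Finite $p$.* With $\varepsilon=\pm1/c$, we have $\Psi_p(c\pm f)=\varepsilon^{-2}\Psi_p(1+\varepsilon f)$. The function
$$\|1+\varepsilon f\|_p^2=1+(p-1)V\varepsilon^2+O(\varepsilon^3)$$
is jointly analytic for $p\in\mathbb R$ and $-1/b_+<\varepsilon<1/b_-$. Hence so is $\varepsilon^{-2}\Psi_p(1+\varepsilon f)$, which equals $V$ at $\varepsilon=0$.

For $p\ge1$, this function extends jointly continuously to $\varepsilon=1/b_-$. To see this, write $\Psi_p$ as the average of $\partial_r\|\cdot\|_r^2$ between $2$ and $p$, and use dominated convergence.

For $p\le0$, let $\eta>0$ be the mass of the atom and put $\delta=c-b_+$. Then
$$\|c-f\|_p\le\|c-f\|_0\le\delta^\eta(c+B)^{1-\eta}.$$
So the function extends jointly continuously to $\varepsilon=-1/b_+$.

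On each of $[1,\infty)$ and $(-\infty,0]$, $M_p(f)$ is therefore the maximum of a jointly continuous function over a fixed compact interval. Hence it is finite and continuous. If it exceeds $V$, it is attained at a finite $c$, where the right derivative in $c$ is nonpositive.

For $p<0$, the maximum is not at $c=b_+$. Indeed, $\|c-f\|_p\le\eta^{1/p}\delta$. So $(2-p)\Psi_p(c-f)=c^2+V-O(\delta^2)$ has a positive right derivative there. The maximum is thus interior, and $T_p=0$ at it.

*Continuity at $p=\infty$.* Substitute $c=1/(|s|\lambda)$. The quantity to be maximized becomes
$$
G(s,\lambda)=\frac1{1-2s}\Big(\frac{e^{2s\ell(s,\lambda)}-1}{s\lambda^2}-sV\Big),\qquad
\ell(s,\lambda)=\log E(1+s\lambda f)^{1/s}.
$$
The function $\ell$ is analytic where $|s\lambda|B<1$, with $\ell(0,\lambda)=\log Ee^{\lambda f}$. It vanishes to second order at $\lambda=0$. So $G$ extends continuously to this region for $|s|<\frac12$, with
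$$G(0,\lambda)=\lambda^{-2}\Psi_\infty(\lambda f),\qquad G(s,0)=V.$$

Both norms in $\Psi_p(c\pm f)$ lie in $[c-B,c+B]$. Hence, for all admissible $\lambda$,
$$G(s,\lambda)\le\frac{4B(\lambda^{-1}+B|s|)}{1-2s}.$$
Choose $\lambda_0$ large. For all small $|s|$, this bound is less than $V$ when $\lambda\ge\lambda_0$. Then $M_{1/s}(f)=\max_{0\le\lambda\le\lambda_0}G(s,\lambda)$, which is continuous at $s=0$. ∎

**Proof of Theorem 3.** Let $V=\operatorname{Var}f$. We know that $V\le M_p(f)<\infty$. For $1<p<2$ and nonconstant $X\ge0$, we have $\|X\|_p>EX$, and so
$$(2-p)\Psi_p(X)<\operatorname{Var}X.\tag{13}$$
By Lemma 9, this gives $M_p(f)<V/(2-p)$ in that range. Lemmas 4 and 9 now show that $U_p$ exists, is unique, and is continuous in $p$.

Let $p$ be regular. We show that the lower right Dini derivative of $U$ at $p$ is nonnegative. This is clear if $U_p=0$.

If $U_p>0$, take $X$ from Lemma 9. For $r$ near $p$, define $\widetilde U_r$ by $\Psi_r(X)=K_r(\widetilde U_r)V$. Since $\Psi_r(X)\le M_r(f)$, we have $\widetilde U_r\le U_r$, with equality at $r=p$. By Proposition 8,
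$$
\frac{d\widetilde U_r}{dr}\Big|_{r=p}=\frac{\dot\Psi_p(X)/V-(\partial_pK_p)(U_p)}{(\partial_uK_p)(U_p)}\ge0 .
$$

A continuous function whose lower right Dini derivative is everywhere nonnegative is nondecreasing. So $U$ is nondecreasing on $(1,2)$ and on $(2,\infty)$. Under the atom hypothesis it is also nondecreasing on $(-\infty,0)$. On each of these intervals $\prec$ is the usual order. Continuity at $2$, $\infty$ and $0$ completes the proof. ∎

**Proof of Theorem 1.** The case $p=1$ is trivial, so let $p\ne1$. Let $f\in\mathcal D$ be nonconstant, with an atom at its essential supremum. The hypotheses and the affine invariance of $\mathcal E$ give
$$\operatorname{Var}f\le A\,\mathcal E(f),\qquad M_q(f)\le AK_q(u)\,\mathcal E(f).$$
By Theorem 3, $M_p(f)\le K_p(U_q)\operatorname{Var}f$. If $U_q\le u$, this is at most $AK_p(u)\mathcal E(f)$. If $U_q>u$, Lemma 4 gives the same bound:
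$$
M_p(f)\le\frac{K_p(U_q)}{K_q(U_q)}M_q(f)\le\frac{K_p(u)}{K_q(u)}M_q(f)\le AK_p(u)\,\mathcal E(f).
$$

Now let $f\in\mathcal D$ be any nonconstant function with $\operatorname{ess\,inf}f>0$. For small $\varepsilon>0$, put
$$f_\varepsilon=\big(f\wedge(\operatorname{ess\,sup}f-\varepsilon)\big)\vee(\operatorname{ess\,inf}f+\varepsilon).$$
Both $f_\varepsilon$ and $-f_\varepsilon$ lie in $\mathcal D$, have an atom at their essential supremum, and have energy at most $\mathcal E(f)$. Therefore
$$\Psi_p(f_\varepsilon)\le\max\{M_p(f_\varepsilon),M_p(-f_\varepsilon)\}\le AK_p(u)\,\mathcal E(f).$$
Letting $\varepsilon\to0$ gives $C_p\le AK_p(u)$.

On the two-point space, every nonconstant function is an increasing affine image of $Z_u$ or $Z_{-u}$. Formula (7) extends to all $p\in\mathcal P$ by Lemma 9. Hence $C_p=K_p(u)$ there. ∎

**Proof of Corollary 2.**

(a) We may assume $C_q<\infty$. Since $C_1\le C_q$, Theorem 1 applies with $A=C_q$ and $u=0$.

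(b) We have $C_1>0$, since otherwise $\mathcal D$ contains only constants and $C_q=0$. If $C_q/C_1=K_q(u)$ for some $u>0$, then Theorem 1 and Lemma 4 give
$$C_p\le C_1K_p(u)<C_1K_q(u)=C_q.$$
Otherwise, by Lemma 4, $1<q<2$ and $C_q\ge C_1/(2-q)$. Then (13) gives $C_p\le C_1/(2-p)<C_q$.

(c) For each $r>0$, apply (a) to the energy $\beta(r)\mathcal E+r\operatorname{Osc}^2$.

(d) Take the uniform two-point space with $\mathcal E=\operatorname{Var}$. There $C_q=1$ for all $q\in\mathcal P$. Approximating the indicator of a point gives
$$C_r\ge\frac{2-4^{1-1/r}}{2-r}>1,$$
because $4^{t-1}>t$ for $t>1$. So $C_r\le C_2$ fails.

For the other direction, the Hölder and Young inequalities give $\|f\|_1^2\le\theta\|f\|_r^2+(1-\theta)\|f\|_2^2$ with $\theta=r/(2-r)$. Hence $C_r\le C_1/r$ for every energy. On two-point spaces, $C_2/C_1=K_2(u)$ is unbounded. So $C_2\le C_r$ fails too. ∎

**Comparison with (2).** Let $1<p<2$ and $C_2/C_1=K_2(u)$ with $u>0$. Theorem 1 gives
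$$C_p\le\frac{1-R_p(u)}{2-p}\,C_1.$$
Since $\log S$ is strictly convex, for $\frac12<s<1$ we have
$$
-\partial_s\log R_{1/s}(u)=\frac{S(u)}{s(1-s)\,S(su)\,S((1-s)u)}<\frac{S(u)}{s(1-s)\,S(u/2)^2}=\frac{K_2(u)}{s(1-s)} .
$$
Integrating from $s=\frac12$ gives $R_p(u)>(p-1)^{K_2(u)}$. So the bound of Theorem 1 is strictly smaller than (2).
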